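\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Acc}{\mathcal{A}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bb}{\mathbf{b}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Exact bifurcation control: versal unfoldings and polynomial normal forms by feedback, with an application to Bogdanov--Takens plants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bifurcation controllers are designed on truncated normal forms, so the closed loop agrees with its model only to finite order. We prove that feedback can make the agreement exact, in any dimension and even when the critical modes are linearly uncontrollable. For an analytic plant with an isolated nilpotent equilibrium we obtain a necessary and sufficient condition. Feedback and finitely many constant gains realize every analytic unfolding, up to analytic conjugacy, if and only if the trajectories with uncontrollable linearization fill at most a complex curve. A preliminary feedback can bring this about if and only if the Lie algebra rank condition fails on at most a curve. For arbitrary linear part, every accessible plant with an isolated equilibrium has a feedback of arbitrarily high order under which its parametric normal form is a polynomial and the normalizing transformation converges. No nonresonance or small divisor condition is needed. As an application, one input in the uncontrollable channel of a Bogdanov--Takens plant whose first equation has order \(r+1\), together with \(r\) constant gains, realizes every analytic unfolding of every Bogdanov--Takens singularity with the same multiplicity and index.
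\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification}: Primary: 34H20, 34C20; Secondary: 37G05, 58K40, 93B52.

\section{Introduction}

Bifurcation control seeks a feedback under which a singular system has a prescribed local dynamics. The usual method is to compute a parametric normal form, truncate it, locate the bifurcations of the resulting polynomial system, and express them in the controller inputs. Gazor and Sadri \cite{GS} carry out this program for the generalized cusp case of the Bogdanov--Takens singularity. Their model is
\begin{equation}\label{model}
\dot x=a_ry^{r+1}+b_sxy^s+\sum_{i=1}^r\nu_iy^{i-1}+\sum_i\omega_ixy^{k_i},\qquad
\dot y=-x+b_sy^{s+1}+\sum_i\omega_iy^{k_i+1},
\end{equation}
where \(r<2s\) and \(0\le k_i<s\). For \(r=s=1\) and \(r=s=2\) they estimate its transition varieties and test the resulting controllers numerically.

Any design of this kind raises two questions. Can the closed loop be made {\it equal} to the polynomial model in suitable coordinates? Do finitely many parameters give access to {\it all} nearby dynamics?

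Without inputs, both answers are generally negative. Finite-parameter analytic versal unfoldings exist in the Poincar\'e domain \cite{Bru} and on the line \cite{Kostov}. In the presence of small divisors there is a versality theorem over Cantor sets of parameters \cite{GvS}. For planar nilpotent points, Loray's analytic normal form \cite{Loray} retains an arbitrary function, and the finer normal forms can diverge \cite{CS}. The control literature on critical modes works with jets of finite order or with formal series; see \cite{AbedFu,HKK,HLL,KKC}. The closest exact result known to us is that of Kazantzis and Kravaris \cite{KK}. They make the closed loop analytically conjugate to a prescribed linear system, under linear controllability and spectral conditions of Poincar\'e type.

We answer both questions for analytic plants
\begin{equation}\label{plant}
\dot x=F(x,u,\mu),\qquad x\in\R^n,\quad u\in\R^m,\quad \mu\in\R^p,\qquad F(0,0,0)=0.
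\end{equation}
Here \(u\) is the input and \(\mu\) is a vector of constant parameters. The {\it drift} is \(X:=F(\cdot,0,0)\). Two germs of complex analytic sets govern the answers. The {\it uncontrollable locus} \(Z\) is the union of the trajectories of \(X\) along which the linearized plant is uncontrollable. The {\it inaccessible locus} \(\Acc\subseteq Z\) is the set where the Lie algebra rank condition of \cite{SJ} fails. Suppose that the zero of \(X\) is isolated in \(\C^n\). We prove the following.
\begin{enumerate}
\item Let \(DX(0)\) be nilpotent. Feedback and finitely many gains realize every analytic unfolding of \(X\) exactly if and only if \(\dim Z\le1\). A preliminary nonlinear feedback can achieve this if and only if \(\dim\Acc\le1\). Both conditions are sufficient for every linear part (Theorems \ref{criterion} and \ref{plantcrit}).
\item If \(Z\subseteq\{0\}\), every analytic vector field that shares a sufficiently high jet with \(X\) is analytically conjugate to a closed loop. The order of the jet is explicit (Theorem \ref{jets}).
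\item If \(\Acc\subseteq\{0\}\), a feedback of arbitrarily high order makes the whole family \eqref{plant} analytically conjugate to a polynomial parametric normal form (Theorem \ref{poly}). This covers every plant that satisfies the rank condition at the equilibrium.
\item The quadratic and cubic plants of \cite{GS}, and their analogues of every order, can be made analytically conjugate to \eqref{model} for all small parameter values. One input and \(r\) gains suffice, whatever the value of \(s\) (Theorem \ref{BT}).
\end{enumerate}

The statements follow the pattern of the determinacy and versality theory of Mather and Tougeron \cite{Mather,Tougeron}. That theory does not apply directly, because the homological operator differentiates the unknown. Away from \(Z\), an input allows us to invert this operator without integration. This is Gromov's algebraic inversion of underdetermined operators \cite[Section 2.3.8]{Gromov}, which Coron has used in control theory \cite{Coron}. Along \(Z\) we use the transversality of \(X\) to small spheres. Viewing holomorphic differential operators as Toeplitz operators, as in \cite{BdM}, combines the two mechanisms into one surjective symbol. A Newton scheme of the classical type \cite{Moser} then solves the nonlinear equation. The passage from \(\Acc\) to \(Z\) rests on the principle of Sontag and Coron \cite{Sontag,Coron} that generic trajectories of an accessible system have controllable linearizations. We prove the version needed near a singular point.

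Section \ref{sec2} sets up the homological equation and the iteration. Section \ref{sec3} treats truncation and Section \ref{sec4} treats unfoldings. Accessible plants are the subject of Section \ref{sec5}, and Section \ref{sec6} contains the applications.

\section{The homological equation with inputs}\label{sec2}

All germs are real analytic and are extended to complex arguments. Dimensions of analytic sets are complex, and the empty germ has dimension \(-1\). An {\it isolated zero} means a zero that is isolated in \(\C^n\). Let \(\OO:=\R\{x\}\), let \(\mm\) be its maximal ideal, and let \(\Theta:=\OO^n\) be the module of vector fields. We write \(Ya\) for the derivative of a function \(a\) along a field \(Y\). Put
\[
b_j:=\frac{\partial F}{\partial u_j}(\cdot,0,0),\qquad L\xi:=[\xi,X]=DX\cdot\xi-D\xi\cdot X .
\]
Let \(\CC\subseteq\Theta\) be the \(\OO\)-module generated by all \(L^ib_j\). Since \(\OO\) is Noetherian, we can fix \(J\) so that those with \(i\le J\) generate \(\CC\). Let \(\bb_0\) be the matrix with these columns. Define
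\[
Z:=\{z\in(\C^n,0):\operatorname{rank}\bb_0(z)<n\},\qquad
\TT:=\Theta\Big/\Big(L\Theta+\sum_j\OO b_j\Big),\qquad \tau:=\dim_\R\TT .
\]
Thus \(Z\) is the set where the ad-condition of Jurdjevic and Quinn \cite{JQ} on the input fields fails. By the Nullstellensatz and Cramer's rule, \(Z\subseteq\{0\}\) if and only if \(\mm^q\Theta\subseteq\CC\) for some \(q\).

\begin{defn}
An {\it unfolding} of \(X\) is an analytic family \(Y(y,\nu)\), with any finite number of parameters, such that \(Y(\cdot,0)=X\). The plant {\it realizes} \(Y\) if there are analytic germs \(\varphi(y,\nu)\), \(k(x,\nu)\) and \(\mu(\nu)\), with \(\varphi(y,0)=y\), \(k(x,0)=0\) and \(\mu(0)=0\), such that
\begin{equation}\label{conj}
D_y\varphi\cdot Y(y,\nu)=F\big(\varphi,k(\varphi,\nu),\mu(\nu)\big).
\end{equation}
The plant is {\it versal} if it realizes every unfolding of \(X\).

{\it Adding gains} means replacing \(F\) by \(F+\sum\lambda_iv_i(x)\), where \(v_i\in\Theta\), with parameters \((\mu,\lambda)\). Applying a {\it preliminary feedback} \(k_0(x)\), where \(k_0(0)=0\), means replacing \(F\) by \(F(x,k_0(x)+u,\mu)\).
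\end{defn}

Equation \eqref{conj} is a conjugacy, with no time rescaling. It preserves periods and multipliers as well as phase portraits.

We shall linearize \eqref{conj} at approximate solutions, so we need perturbed versions of \(L\) and \(\bb_0\). Consider {\it data} \((Y,A,B)\) consisting of a vector field, an \(n\times n\) matrix function and an \(n\times m\) matrix function. Put \(\nabla\xi:=A\xi-D\xi\cdot Y\), and let \(\bb\) be the matrix with columns \(\nabla^iB_j\), \(0\le i\le J\). The data \((X,DX,(b_j))\) give \(L\) and \(\bb_0\).

\begin{lem}\label{parts}
There is a linear differential operator \(\mathcal D\) of order at most \(J\), whose coefficients are universal polynomials in the data and their derivatives, such that \((\xi,\eta):=\mathcal Da\) satisfies
\[
\nabla\xi+B\eta=\bb\,a
\]
for every vector function \(a\). If \(Y(0)=0\), then \(\mathcal D\) does not lower the order of vanishing at \(0\). Moreover, \(L\CC\subseteq\CC\) and \(\TT=\Theta/(L\Theta+\CC)\).
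\end{lem}

\begin{proof}
For scalar \(a\) we have \(\nabla(a\xi)=a\nabla\xi-(Ya)\xi\). This gives \(L\CC\subseteq\CC\) and, by telescoping,
\[
a\nabla^iB_j=\nabla\Big(\sum_{h=0}^{i-1}(Y^ha)\,\nabla^{i-1-h}B_j\Big)+(Y^ia)B_j .
\]
Summing over the columns of \(\bb\) defines \(\mathcal D\). The unknown \(a\) is differentiated only along \(Y\), which proves the claim on orders. The identity also shows that \(\CC\subseteq L\Theta+\sum\OO b_j\).
\end{proof}

\begin{lem}\label{infinite}
If \(DX(0)\) is nilpotent and \(\dim Z\ge2\), then \(\tau=\infty\).
\end{lem}

\begin{proof}
Choose linear coordinates in which the linear part of \(X_i\) involves only the \(x_j\) with \(j>i\). Give \(x_i\) the weight \(n+i\) and \(\partial/\partial x_i\) the opposite weight. Every monomial field in \(X\) then has weight at least \(1\), so \(L\) raises weights by at least \(1\). All monomial fields have weight at least \(-2n\), and those of degree less than \(N\) have weight less than \(2n(N-1)\). Hence \(L^{2nN}\Theta\subseteq\mm^N\Theta\).

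The operator \(L\) acts on \(M_N:=\Theta/(\CC+\mm^N\Theta)\), and its cokernel there is a quotient of \(\TT\). It therefore has at most \(\tau\) Jordan blocks, each of size at most \(2nN\). Thus \(\dim M_N\le2nN\tau\). But the complexification of \(\Theta/\CC\) has support \(Z\). By the Hilbert--Samuel theorem, \(\dim M_N\) is a polynomial of degree \(\dim Z\) for large \(N\). So \(\tau\) cannot be finite.
\end{proof}

We use Newton's method in the following form. Let \(W_0\subseteq W_1\subseteq\dots\subseteq W_\infty\) and \(E_0\subseteq E_1\subseteq\dots\subseteq E_\infty\) be Banach spaces whose inclusions have norm at most \(1\). Let \(\Phi\) be a differentiable map from the ball of radius \(\sigma\) in \(W_\infty\) to \(E_\infty\).

\begin{lem}\label{newton}
Suppose that there are \(M,K>0\) and \(Q\ge1\) such that the following hold for every finite \(N\) and every \(w\) with \(\|w\|_{W_N}<\sigma\).
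\begin{itemize}
\item[(i)] If \(\|w+v\|_{W_N}<\sigma\), then \(\Phi(w+v)-\Phi(w)-\Phi'(w)v\) lies in \(E_N\) and has norm at most \(M\|v\|_{W_N}^2\).
\item[(ii)] For each \(e\in E_N\), the equation \(\Phi'(w)v=e\) has a solution with \(\|v\|_{W_{N+1}}\le KQ^N\|e\|_{E_N}\).
\end{itemize}
If \(\Phi(0)\in E_0\) has norm at most \(\epsilon\), where \(2K\epsilon<\sigma\) and \(2MK^2Q^2\epsilon\le1\), then \(\Phi\) has a zero.
\end{lem}

\begin{proof}
Put \(w_0:=0\) and \(w_{N+1}:=w_N+v_N\), where \(v_N\) is given by (ii) for \(w=w_N\) and \(e=-\Phi(w_N)\). We claim that \(\|\Phi(w_N)\|_{E_N}\le\epsilon(2Q^2)^{-N}\). If this holds up to \(N\), then \(\|v_i\|_{W_{i+1}}\le K\epsilon(2Q)^{-i}\) for \(i\le N\). So \(w_{N+1}\) has norm at most \(2K\epsilon<\sigma\), and (i) gives
\[
\|\Phi(w_{N+1})\|_{E_{N+1}}\le MK^2\epsilon^2(2Q)^{-2N}\le\epsilon(2Q^2)^{-N-1}.
\]
This proves the claim. The series \(\sum v_N\) converges in \(W_\infty\) to a zero of \(\Phi\).
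\end{proof}

\section{Exact truncation of normal forms}\label{sec3}

In this section \(\mu=0\), and there is no assumption on the eigenvalues of \(DX(0)\).

\begin{thm}\label{jets}
Suppose that \(\mm^q\Theta\subseteq\CC\), and let \(\ell\ge\max(q+1,2)\). For every \(Y\in\Theta\) with \(Y-X\in\mm^{q+\ell}\Theta\), there are an analytic feedback \(k=O(|x|^\ell)\) and an analytic change of coordinates \(\varphi(y)=y+O(|y|^\ell)\) such that
\[
D\varphi\cdot Y=F(\varphi,k\circ\varphi,0).
\]
In particular, when \(q\ge1\), every analytic field with the same \(2q\)-jet as \(X\) is analytically conjugate to a closed loop.
\end{thm}

\begin{proof}
For \(w=(\xi,\kappa)\) put
\[
\Phi(w):=F(y+\xi,\kappa,0)-(I+D\xi)Y .
\]
Let \(\Omega_N\) be the polydisc of radius \(\rho(1+2^{-N})\), for \(0\le N\le\infty\) and small \(\rho\). We use holomorphic maps on \(\Omega_N\) that are real at real points. The space \(E_N\) consists of the bounded ones that vanish to order at least \(q+\ell\), with the supremum norm. The space \(W_N\) consists of the pairs \(w\) that vanish to order at least \(\ell\) and have finite norm
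\[
\|w\|:=\sum_{|\gamma|\le J+1}\rho^{|\gamma|}\sup_{\Omega_N}|\partial^\gamma w| .
\]
The constants \(C\), \(M\) and \(Q\) below are independent of \(\rho\) and \(N\).

The term \((I+D\xi)Y\) is affine in \(w\). So the remainder in Lemma \ref{newton}(i) is a Taylor remainder of \(F\), bounded pointwise by \(M|v|^2\). It vanishes to order at least \(2\ell\ge q+\ell\). Thus (i) holds for small \(\sigma\).

We have \(\Phi'(w)(\xi',\eta)=\nabla\xi'+B\eta\) for the data \(Y\), \(A=F_x(y+\xi,\kappa,0)\) and \(B=F_u(y+\xi,\kappa,0)\). Since \(Y(0)=0\), differentiation along \(Y\) preserves \(\mm^\ell\). In the variable \(y/\rho\) its coefficients and their derivatives are bounded uniformly in \(\rho\). Hence \(\bb-\bb_0\) vanishes to order at least \(\ell\), and
\[
\sup_{\Omega_N}|\bb-\bb_0|\le C\big(\|w\|+\rho^{q+\ell}\big).
\]

Every \(e\in E_N\) can be written, linearly in \(e\), as \(\sum_{|\alpha|=q}y^\alpha e_\alpha\), where the \(e_\alpha\) vanish to order at least \(\ell\) and \(\sup|e_\alpha|\le C\rho^{-q}\|e\|\). To see this, repeatedly split off the restriction to \(y_i=0\), divide the rest by \(y_i\), and use the maximum principle. Each \(y^\alpha\partial/\partial y_i\) with \(|\alpha|=q\) is a fixed \(\OO\)-combination of the columns of \(\bb_0\). We obtain a linear map \(S\) such that
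\[
\bb_0Se=e,\qquad \sup|Se|\le C\rho^{-q}\|e\|,\qquad Se=O(|y|^\ell).
\]

Take \(\sigma:=c\rho^q\) with a small fixed \(c\). For small \(\rho\) and \(\|w\|<\sigma\), the operator \((\bb-\bb_0)S\) maps \(E_N\) to itself with norm at most \(1/2\). Therefore
\[
a:=S\big(I+(\bb-\bb_0)S\big)^{-1}e
\]
solves \(\bb a=e\). By Lemma \ref{parts}, \(v:=\mathcal Da\) solves \(\Phi'(w)v=e\) and vanishes to order at least \(\ell\). Cauchy's estimates in the variable \(y/\rho\) give (ii), with \(K=C\rho^{-q}\) and with \(Q\) a fixed power of \(2\).

Finally, \(\Phi(0)=X-Y\) has norm at most \(\epsilon=C\rho^{q+\ell}\). Both \(K\epsilon/\sigma\) and \(K^2\epsilon\) are \(O(\rho^{\ell-q})\), so Lemma \ref{newton} applies for small \(\rho\). Given the zero \((\xi,\kappa)\), set \(\varphi:=y+\xi\) and \(k:=\kappa\circ\varphi^{-1}\).
\end{proof}

\begin{rem}
The hypothesis on \(\CC\) does not depend on coordinates. We may therefore normalize \(X\) in any style up to degree \(q+\ell-1\) and take the truncation as \(Y\). The case \(q=0\) is that of a controllable linearization. There every analytic field with linear part \(DX(0)\) is conjugate to a closed loop, whether or not the plant is feedback linearizable.
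\end{rem}

\section{Versal unfoldings}\label{sec4}

We call the plant {\it transversal} if, in some real linear coordinates,
\begin{equation}\label{trans}
\langle X(z),z\rangle:=\sum_iX_i(z)\bar z_i\ne0\qquad\hbox{for all small } z\in Z\setminus\{0\}.
\end{equation}

\begin{lem}\label{curve}
If \(X\) has an isolated zero and \(\dim Z\le1\), then the plant is transversal.
\end{lem}

\begin{proof}
Since \(L\CC\subseteq\CC\), there is an analytic matrix \(U\) with \(L\bb_0=\bb_0U\). Along a complex trajectory of \(X\) this reads \(\frac{d}{dt}\bb_0=DX\cdot\bb_0-\bb_0U\). So the rank of \(\bb_0\) is constant on trajectories, and \(Z\) is invariant.

Parametrize a branch of \(Z\) by \(z(t)=t^hv+O(t^{h+1})\), with \(v\ne0\). For small \(t\ne0\), the vector \(X(z(t))\) is a nonzero multiple of \(z'(t)\), and
\[
\langle z'(t),z(t)\rangle=h\,t^{h-1}\bar t^{\,h}\big(|v|^2+o(1)\big)\ne0 .
\]
There are finitely many branches, so \eqref{trans} follows.
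\end{proof}

Let \(H_\rho\) be the Bergman space of square integrable holomorphic functions on the ball \(\mathbb B_\rho\subset\C^n\). For a bounded function \(f\), the Toeplitz operator \(T_f\) is multiplication by \(f\) followed by orthogonal projection onto \(H_\rho\). We use Coburn's theorem \cite{Coburn}: {\it if \(f\) and \(g\) are continuous on the closed ball, then \(T_fT_g-T_{fg}\) is compact, and \(T_f\) is compact when \(f\) vanishes on the sphere.}

Define a compact operator on \(H_\rho\) by \(Rz^\alpha:=z^\alpha/(n+|\alpha|)\). The monomials are orthogonal, with squared norms proportional to \(\rho^{2|\alpha|}\alpha!/(n+|\alpha|)!\). It follows that \(\partial_iR=\rho^{-2}T_{\bar z_i}\). For holomorphic data \((Y,A,B)\) on \(\mathbb B_\rho\) put
\begin{equation}\label{Lambda}
\Lambda(\zeta,a):=\nabla R\zeta+\bb a=AR\zeta-\rho^{-2}\sum_iT_{Y_i}T_{\bar z_i}\zeta+\bb a .
\end{equation}
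If the data have bounded derivatives up to order \(J\), then \(\Lambda:H_\rho^n\oplus H_\rho^{m(J+1)}\to H_\rho^n\) is bounded. It is a continuous polynomial function of the data in the \(C^J\) norm. Let \(\Lambda_0\) correspond to the data \((X,DX,(b_j))\).

\begin{lem}\label{fredholm}
Suppose that \eqref{trans} holds. Then \(\tau<\infty\), and for all small \(\rho\) the passage to germs is an isomorphism from the cokernel of \(\Lambda_0\) onto \(\TT\otimes\C\).
\end{lem}

\begin{proof}
Up to a compact operator, \(\Lambda_0\) is the Toeplitz operator with matrix symbol
\[
\Sigma(z):=\big(-\rho^{-2}\langle X(z),z\rangle I,\ \bb_0(z)\big).
\]
For small \(\rho\) this matrix has rank \(n\) at every point of the sphere: the first block is invertible on \(Z\), and the second has rank \(n\) off \(Z\). Extend \(\Sigma^*(\Sigma\Sigma^*)^{-1}\) from the sphere to a continuous matrix \(\Sigma'\) on the closed ball. Then \(\Lambda_0T_{\Sigma'}-I\) is compact. So the range of \(\Lambda_0\) is closed, and its cokernel \(\TT_\rho\) has finite dimension.

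For \(\rho'<\rho\), restriction commutes with \(\Lambda_0\) and has dense image, since polynomials are dense. It therefore induces a surjection \(\TT_\rho\to\TT_{\rho'}\). The dimensions cannot increase as \(\rho\) decreases, so these maps are isomorphisms once \(\rho\) is small. On germs \(R\) is invertible, with inverse \(n+\sum z_i\partial_i\). Hence the direct limit of the \(\TT_\rho\) is the complexification of \(\Theta/(L\Theta+\CC)=\TT\).
\end{proof}

In the next theorem the unknown constants \(\lambda\in\R^d\) may enter either the plant or the target.

\begin{thm}\label{implicit}
Suppose that the plant is transversal. Let \(G(x,u,\lambda,\nu)\) and \(Y(y,\lambda,\nu)\) be analytic germs with \(G(x,u,0,0)=F(x,u,0)\) and \(Y(\cdot,0,0)=X\). Suppose that the fields
\[
G_{\lambda_i}(\cdot,0,0,0)-Y_{\lambda_i}(\cdot,0,0),\qquad 1\le i\le d,
\]
span \(\TT\). Then there are analytic germs \(\xi(y,\nu)\), \(\kappa(y,\nu)\) and \(\lambda(\nu)\), vanishing at \(\nu=0\), such that
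\[
\Phi(\xi,\kappa,\lambda):=G(y+\xi,\kappa,\lambda,\nu)-(I+D_y\xi)\,Y(y,\lambda,\nu)=0 .
\]
\end{thm}

\begin{proof}
The derivative of \(\Phi\) at \(w=(\xi,\kappa,\lambda)\) is
\[
\Phi'(w)(\xi',\eta,l)=\nabla\xi'+B\eta+\Gamma l .
\]
Its data are \(Y\), \(A=G_x\), \(B=G_u\) and \(\Gamma=G_\lambda-(I+D_y\xi)Y_\lambda\), all evaluated along \(w\). Put
\[
\widetilde\Lambda(\zeta,a,l):=\Lambda(\zeta,a)+\Gamma l,
\]
and let \(\widetilde\Lambda_0\) be this operator at \(w=0\), \(\nu=0\). Fix \(\rho\) so small that Lemma \ref{fredholm} applies and all the given germs converge for state variables in \(\mathbb B_{2\rho}\). By hypothesis, \(\widetilde\Lambda_0\) maps onto \(H_\rho^n\). Its domain is a Hilbert space, so it has a bounded linear right inverse \(S_0\).

There is a \(C^J\)-neighborhood \(\mathcal U\) of the unperturbed data on \(\mathbb B_\rho\) in which \(\|(\widetilde\Lambda-\widetilde\Lambda_0)S_0\|\le1/2\). In this neighborhood
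\begin{equation}\label{rightinv}
S_0\big(I+(\widetilde\Lambda-\widetilde\Lambda_0)S_0\big)^{-1}
\end{equation}
is a right inverse of \(\widetilde\Lambda\). It has norm at most \(2\|S_0\|\) and depends holomorphically on the data.

We also need slightly smaller balls. The substitution \(y=\theta z\) carries the linear equation on \(\mathbb B_{\theta\rho}\) to one on \(\mathbb B_\rho\), with data \(\theta^{-1}Y(\theta z)\), \(A(\theta z)\), \(B(\theta z)\) and \(\Gamma(\theta z)\). The unperturbed data are holomorphic beyond the closed ball, so their transforms converge to them in \(C^J\) as \(\theta\to1\). Hence there are \(\theta_\infty<1\), \(\sigma>0\) and \(\delta_0>0\) such that the transformed data lie in \(\mathcal U\) whenever
\[
\theta_\infty\le\theta\le1,\qquad |\nu|<\delta_0,\qquad \|w\|_{C^{J+1}(\mathbb B_{\theta\rho})}<\sigma .
\]

For \(\delta<\delta_0\) put \(\theta_N:=\theta_\infty+2^{-N}(1-\theta_\infty)\) and \(\Omega_N:=\mathbb B_{\theta_N\rho}\times\{|\nu|<\delta\}\). We use holomorphic maps on \(\Omega_N\) that are real at real points and vanish at \(\nu=0\). Let \(E_N\) be the space of bounded such maps into \(\C^n\). Let \(W_N\) be the space of such triples \((\xi,\kappa,\lambda)\), with \(\lambda\) independent of \(y\), whose \(y\)-derivatives up to order \(J+1\) are bounded. Both carry the corresponding supremum norms.

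The map \(\Phi\) is a pointwise holomorphic function of \((\xi,D_y\xi,\kappa,\lambda)\). So Lemma \ref{newton}(i) holds, after decreasing \(\sigma\) and \(\delta_0\) if necessary, with \(M\) independent of \(\delta\).

To verify (ii), let \(e\in E_N\). For each \(\nu\), make the substitution with \(\theta=\theta_N\) and apply \eqref{rightinv} to \(e(\cdot,\nu)\). This gives \((\zeta,a,l)\), holomorphic in \(\nu\), zero at \(\nu=0\), and of norm at most \(C\|e\|\). By Lemma \ref{parts},
\[
v:=\big((R\zeta,0)+\mathcal Da,\ l\big)
\]
solves \(\Phi'(w)v=e\) once the substitution is undone. The data are real, so we can make \(v\) real by averaging it with \(\overline{v(\bar y,\bar\nu)}\). At distance at least \(t\) from the sphere, a Bergman function \(h\) satisfies \(|\partial^\gamma h|\le C_\gamma t^{-n-|\gamma|}\|h\|\). Together with Cauchy's estimates for the data, this gives (ii), with \(K\) and \(Q\) independent of \(\delta\).

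Finally, \(\Phi(0)=G(y,0,0,\nu)-Y(y,0,\nu)\) vanishes at \(\nu=0\), so its norm is \(O(\delta)\). Lemma \ref{newton} applies for small \(\delta\).
\end{proof}

\begin{thm}\label{criterion}
A transversal plant has \(\tau<\infty\). It is versal if and only if the fields \(F_{\mu_i}(\cdot,0,0)\) span \(\TT\).

If \(X\) has an isolated zero and \(DX(0)\) is nilpotent, then the following are equivalent:
\begin{itemize}
\item[(a)] the plant becomes versal after adding finitely many gains;
\item[(b)] \(\tau<\infty\);
\item[(c)] \(\dim Z\le1\).
\end{itemize}
The implications {\rm(c)}\(\Rightarrow\){\rm(a)}\(\Rightarrow\){\rm(b)} do not require nilpotency.
\end{thm}

\begin{proof}
Suppose that a plant is versal. For \(e\in\Theta\), apply \eqref{conj} to \(Y=X+\nu e\) and differentiate at \(\nu=0\). This gives
\[
e=L(\partial_\nu\varphi)+\sum_j(\partial_\nu k_j)b_j+\sum_i\mu_i'(0)F_{\mu_i}(\cdot,0,0).
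\]
So the \(F_{\mu_i}\) span \(\TT\). Adding gains does not change \(\TT\), and thus (a) implies (b).

Now let the plant be transversal. Then \(\tau<\infty\) by Lemma \ref{fredholm}. If the \(F_{\mu_i}\) span \(\TT\), apply Theorem \ref{implicit} with \(G:=F(x,u,\lambda)\) and any unfolding \(Y(y,\nu)\). We obtain \eqref{conj} with \(\varphi:=y+\xi\), \(k(\varphi,\nu):=\kappa\) and \(\mu:=\lambda\). The spanning condition can always be met by adding \(\tau\) gains. With Lemma \ref{curve}, this shows that (c) implies (a). Lemma \ref{infinite} shows that (b) implies (c).
\end{proof}

\begin{rem}
Without inputs, \(Z\) is the whole space. For \(n=1\) the theorem then gives Kostov's versality theorem \cite{Kostov} for vector fields. For a sink or a source, \eqref{trans} holds and the theorem gives the real case of \cite{Bru}. For a nilpotent point with \(n\ge2\) and no input, it shows that no finite number of parameters is enough.
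\end{rem}

\section{Nonlinear bifurcation control of accessible plants}\label{sec5}

The locus \(Z\) changes under a preliminary feedback \(k_0\); we denote the new locus by \(Z(k_0)\). This section determines how small it can be made. We assume that \(X\) has an isolated zero.

Let \(f(x,u):=F(x,u,0)\) be holomorphic on a product \(U\times V\) of polydiscs, where \(X\) has no zero in \(U\setminus\{0\}\). Put \(f_\beta:=\partial_u^\beta f(\cdot,0)\), so that \(f_0=X\). Let \(\mathcal L\) be the span of the brackets
\[
[f_{\beta_1},[f_{\beta_2},\dots,[f_{\beta_{h-1}},f_{\beta_h}]\dots]],\qquad h\ge1,\quad\beta_h\ne0 .
\]
This is the strong accessibility Lie algebra \cite{SJ}. Let \(\Acc\subseteq U\) be the analytic set where \(\mathcal L\) fails to span \(\C^n\). By \(\dim\Acc\) we mean the dimension of its germ at \(0\).

\subsection{Preliminary controller design}

Fix \(\ell\ge2\). Let \(\PP_D\) be the space of complex polynomial maps \(c:\C^n\to\C^m\) whose monomials have degrees between \(\ell\) and \(D\). When \(c(\overline U)\subset V\), let \(X_c\), \(L_c\) and \(b_{c,j}\) be the objects associated with the preliminary feedback \(c\). Let \(\ZZ_D\) be the analytic set of pairs \((x,c)\), with \(x\in U\), at which the vectors \(L_c^ib_{c,j}(x)\), \(i\ge0\), fail to span \(\C^n\).

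\begin{lem}\label{codim}
Let \(x_0\in U\setminus(\Acc\cup\{0\})\). The codimension at \(c=0\) of \(\{c:(x_0,c)\in\ZZ_D\}\) tends to infinity with \(D\). Here the empty germ has infinite codimension.
\end{lem}

\begin{proof}
For a control \(u(t)\) with \(u(0)=0\) and a covector \(p_0\ne0\), solve
\begin{equation}\label{adjoint}
\dot x=f(x,u),\qquad \dot p=-p\,f_x(x,u),\qquad (x,p)(0)=(x_0,p_0),
\end{equation}
and put \(\psi:=p\,f_u(x,u)\). The \(h\)-th derivative of \(\psi\) at \(t=0\) is linear in \(p_0\) and polynomial in the derivatives \(u_1,\dots,u_h\) of \(u\) at \(0\). So the condition \(\psi=O(t^{i+1})\) defines an algebraic set \(\Sigma_i\subseteq\mathbb P^{n-1}\times\C^{mi}\).

{\it Step 1: every point of \(\Sigma_i\) has an extension outside some \(\Sigma_{i'}\).} Suppose that \((p_0,u_1,\dots,u_i)\) has none. Then \(\psi\) vanishes near \(t=0\) for every polynomial control with this jet. Choose \(t_0>0\) and a polydisc \(V'\Subset V\) about \(0\) so that all continuous controls \([0,t_0]\to V'\) keep \(x\) in a compact subset of \(U\). By analyticity, \(\psi=0\) on \([0,t_0]\) for those of our polynomial controls that take values in \(V'\). By the Stone--Weierstrass theorem, \(t^{i+1}\C[t]\) is uniformly dense in the continuous functions on \([0,t_0]\) that vanish at \(0\). Therefore \(\psi=0\) for every continuous control \([0,t_0]\to V'\) with \(u(0)=0\).

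Let \(\mathcal V\) be the field on \((x,p,u)\)-space given by \eqref{adjoint} and \(\dot u=0\). Piecewise linear controls correspond to concatenated flows of the fields \(\mathcal V+\sum v_j\partial_{u_j}\), with \(v\) constant. Differentiate with respect to the durations of the pieces at zero, and vary the slopes \(v\). We find that every word in \(\mathcal V\) and the \(\partial_{u_j}\), applied to \(\psi\), vanishes at \((x_0,p_0,0)\).

On functions of the form \(p\,\xi(x,u)\), the field \(\mathcal V\) acts by \(\xi\mapsto[f(\cdot,u),\xi]\). Its iterated commutators with the \(\partial_{u_j}\) act by \(\xi\mapsto[\partial_u^\beta f,\xi]\). Hence \(p_0\) annihilates \(\mathcal L\) at \(x_0\). This contradicts \(x_0\notin\Acc\).

{\it Step 2: the codimensions grow.} Apply Step 1 to one point of each irreducible component \(\Sigma\) of \(\Sigma_i\). For large \(i'\), the set \(\Sigma_{i'}\) meets each \(\Sigma\times\C^{m(i'-i)}\) in a proper algebraic subset, and it is contained in their union. So \(\operatorname{codim}\Sigma_i\to\infty\). The projection \(\Sigma_i'\subseteq\C^{mi}\) of \(\Sigma_i\) is algebraic, and \(\operatorname{codim}\Sigma_i'\ge\operatorname{codim}\Sigma_i-(n-1)\).

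{\it Step 3: from controls to feedbacks.} Intersection with a linear subspace through \(0\) cannot increase the codimension at \(0\). So we may restrict to those \(c\) with \(c(x_0)=0\). If \((x_0,c)\in\ZZ_D\), some \(p_0\ne0\) annihilates all \(L_c^ib_{c,j}(x_0)\). Along the closed loop trajectory, the solution of \(\dot p=-p\,DX_c\) then satisfies \(p\,b_{c,j}\equiv0\). Since \(DX_c=f_x+f_uDc\), it also solves \eqref{adjoint} with \(u(t)=c(x(t))\), and \(\psi\equiv0\). Thus the map
\[
c\longmapsto\big((X_c^hc)(x_0)\big)_{1\le h\le i}
\]
sends every such \(c\) into \(\Sigma_i'\). Its derivative at \(0\) is \(c\mapsto((X^hc)(x_0))_h\). This derivative is onto for \(D\ge\ell+i\), because \(X(x_0)\ne0\) and the elements of \(\PP_D\) have arbitrary \(i\)-jets at \(x_0\ne0\). The required codimension is therefore at least \(\operatorname{codim}\Sigma_i'\).
\end{proof}

We use two standard facts from \cite{Loj}. For a holomorphic map on an analytic set, the points at which the fiber has local dimension at least a given number form a closed analytic subset (Cartan--Remmert). A decreasing sequence of analytic subsets of a manifold is locally stationary.

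\begin{lem}\label{regular}
Every preliminary feedback satisfies \(\Acc\subseteq Z(k_0)\), as germs at \(0\). For every \(\ell\), there is a real polynomial feedback \(k_0=O(|x|^\ell)\) such that the new drift has an isolated zero and
\[
\dim Z(k_0)\le\max(\dim\Acc,0).
\]
\end{lem}

\begin{proof}
Let \(\mathcal M\) be the \(\OO\)-module generated by \(\mathcal L\). It is stable under brackets with \(X\) and with its own elements. By Krull's theorem it is closed in the \(\mm\)-adic topology. Expansion in powers of \(k_0\) shows that it contains \(f(x,k_0(x))-X\) and all \(f_{u_j}(x,k_0(x))\). So it contains the module \(\CC\) of the new plant. This proves the first claim.

For the second, enlarge \(\ell\) until the components of \(X\) generate an ideal containing \(\mm^{\ell-1}\). By Nakayama's lemma, every \(X_c\) then has an isolated zero at \(0\).

Let \(\mathcal E_D\) be the set of \((x,c)\in\ZZ_D\) for which \(\{c':(x,c')\in\ZZ_D\}\) has codimension at most \(n\) at \(c\). It is analytic by the Cartan--Remmert theorem. The analytic sets \(\{x:(x,0)\in\mathcal E_D\}\) decrease with \(D\), because \(\PP_D\) is a linear subspace of \(\PP_{D+1}\). By Lemma \ref{codim}, their intersection lies in \(\Acc\cup\{0\}\). Fix \(D\) for which the set already lies in \(\Acc\cup\{0\}\) near the origin. By upper semicontinuity of fiber dimension, \(\{x:(x,c)\in\mathcal E_D\}\) has dimension at most \(\max(\dim\Acc,0)\) at the origin for all small \(c\).

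The set \(\ZZ_D\setminus\mathcal E_D\) has dimension at most \(n+(\dim\PP_D-n-1)\). Its projection to \(\PP_D\) is thus contained in countably many complex submanifolds of positive codimension. These meet the real polynomials in a set of measure zero. Take for \(k_0\) a small real polynomial outside this set. Then \(Z(k_0)\subseteq\{x:(x,k_0)\in\mathcal E_D\}\), as required.
\end{proof}

\begin{thm}\label{plantcrit}
Let \(X\) have an isolated zero. If \(\dim\Acc\le1\), then a polynomial preliminary feedback of arbitrarily high order and finitely many gains make the plant versal. If \(DX(0)\) is nilpotent and \(\dim\Acc\ge2\), then no analytic preliminary feedback \(k_0=O(|x|^2)\) and no finite set of gains make it versal.
\end{thm}

\begin{proof}
The first claim follows from Lemma \ref{regular} and Theorem \ref{criterion}. In the second case the new drift still has nilpotent linear part, and \(\dim Z(k_0)\ge2\) by Lemma \ref{regular}. Lemma \ref{infinite} gives \(\tau=\infty\). The first paragraph of the proof of Theorem \ref{criterion}, which applies to any plant, then excludes versality.
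\end{proof}

\subsection{Polynomial parametric normal forms}

Let \(A_0:=DX(0)\). Fix a normal form style: for every \(d\ge0\), choose a complement \(\NN_d\) to the image of \(\xi\mapsto[\xi,A_0x]\) in the homogeneous vector fields of degree \(d\).

\begin{thm}\label{poly}
Let \(X\) have an isolated zero, and suppose that \(\Acc\subseteq\{0\}\) near the origin. For every \(\ell\ge2\), there are an analytic feedback \(k(x,\mu)=O(|x|^\ell)\), an analytic family of coordinate changes \(x=\varphi(y,\mu)\) and an integer \(D\) such that the closed loop \(\dot x=F(x,k(x,\mu),\mu)\) becomes
\[
\dot y=A_0y+\sum_{d=0}^DP_d(y,\mu),\qquad P_d(\cdot,\mu)\in\NN_d .
\]
The coefficients are analytic in \(\mu\), and \(P_0(\cdot,0)=P_1(\cdot,0)=0\).
\end{thm}

\begin{proof}
By Lemma \ref{regular}, a preliminary feedback \(O(|x|^\ell)\) reduces us to the case \(Z\subseteq\{0\}\). Introduce new inputs \(u_\alpha\in\R^m\) by \(u=\sum_{|\alpha|=\ell}x^\alpha u_\alpha\). Any feedback for these inputs gives \(u=O(|x|^\ell)\). The new module \(\CC\) contains \(\mm^\ell\) times the old one. This follows by induction from \(aL\xi=L(a\xi)+(Xa)\xi\) and \(X\mm^\ell\subseteq\mm^\ell\). Hence \(\mm^q\Theta\subseteq\CC\) for some \(q\).

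After a polynomial change of coordinates tangent to the identity, we have \(X=P+O(|x|^{2q+2})\), with \(P-A_0x\in\NN_2+\dots+\NN_{2q+1}\). Apply Theorem \ref{jets} with \(Y=P\) and with \(q+2\) in place of \(\ell\). Use its feedback as a preliminary feedback and pass to its coordinates. The drift is now exactly \(P\). The fields \(L^ib_j\) have changed only by elements of \(\mm^{q+1}\Theta\). By Nakayama's lemma we still have \(\mm^q\Theta\subseteq\CC\), so the plant is transversal.

Induction on the degree gives
\[
\Theta=L\Theta+\NN_0+\dots+\NN_{q-1}+\mm^q\Theta .
\]
So a basis \((v_i)\) of \(\NN_0+\dots+\NN_{q-1}\) spans \(\TT\). Apply Theorem \ref{implicit} with \(\nu=\mu\), \(G=F(x,u,\nu)\) and \(Y=P+\sum\lambda_iv_i\). It gives a feedback whose closed loop is conjugate to \(P+\sum\lambda_i(\mu)v_i\), with \(\lambda(0)=0\).
\end{proof}

\section{Applications of exact bifurcation control}\label{sec6}

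\subsection{Controller design for Bogdanov--Takens plants}

For \(n=2\) and one input field \(b\), the condition \(\dim Z\le1\) is equivalent to
\[
\det\big(b,[X,b]\big)\not\equiv0 .
\]
Indeed, \(Z\) lies in the zero set of this determinant. If the determinant vanishes identically, then all \(L^ib\) are parallel to \(b\) wherever \(b\ne0\), and \(Z\) is the whole plane. So for an isolated Bogdanov--Takens point, this one determinant decides whether finitely many gains make the plant versal.

More can be said for the plants
\begin{equation}\label{BTplant}
\dot x=f(x,y)+\sum_{i=1}^r\mu_iy^{i-1},\qquad \dot y=-x+g(x,y)+u .
\end{equation}
Here \((x,y)\in\R^2\), \(r\ge1\), \(f\in\mm^{r+1}\), \(g\in\mm^2\), and the coefficient \(a\) of \(y^{r+1}\) in \(f\) is nonzero. The linearization at the origin is uncontrollable.

\begin{lem}\label{BTlem}
For the plant \eqref{BTplant} we have \(\CC=\mm^r\partial_x+\OO\partial_y\) and \(\tau=r\). The plant is versal.
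\end{lem}

\begin{proof}
Since \(b=\partial_y\), we have \(\CC=I\partial_x+\OO\partial_y\) for an ideal \(I\). Modulo \(\OO\partial_y\),
\[
L(h\partial_y)\equiv hf_y\,\partial_x,\qquad L(h\partial_x)\equiv(f_xh-Xh)\,\partial_x .
\]
So \(I\) is generated by the functions \(X^if_y\), which lie in \(\mm^r\). On \(\mm^r/\mm^{r+1}\) the field \(X\) acts as \(-x\partial_y\), and \(f_y\) contains the term \((r+1)ay^r\). Hence \(f_y,Xf_y,\dots,X^rf_y\) span \(\mm^r/\mm^{r+1}\). Nakayama's lemma gives \(I=\mm^r\).

Modulo \(\CC\) we now have \(L(h\partial_x)\equiv(x-g)h_y\,\partial_x\). Since \(h_y\) is arbitrary, \(\TT\cong\OO/(x-g,\mm^r)\). This space has the basis \(1,y,\dots,y^{r-1}\), so Theorem \ref{criterion} applies.
\end{proof}

The {\it multiplicity} of a zero of a vector field is the codimension in \(\OO\) of the ideal generated by its components. The drift of \eqref{BTplant} has multiplicity \(r+1\). Its index is \(0\) for odd \(r\) and \(\operatorname{sign}a\) for even \(r\).

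\begin{thm}\label{BT}
Let \(Y(\cdot,\nu)\) be any analytic family of planar vector fields. Suppose that \(Y_0:=Y(\cdot,0)\) vanishes at the origin, has a nonzero nilpotent linear part, and has the same multiplicity and index as the drift of \eqref{BTplant}. Then there are analytic germs \(u=k(x,y,\nu)\) and \(\mu=\mu(\nu)\), with \(k(\cdot,0)\in\mm^2\) and \(\mu(0)=0\), such that the closed loop is conjugate to \(Y(\cdot,\nu)\) by an analytic family of local coordinate changes.
\end{thm}

\begin{proof}
In suitable linear coordinates, \(Y_0=\tilde f\partial_x+(-x+\tilde g)\partial_y\) with \(\tilde f,\tilde g\in\mm^2\). We first arrange that \(\tilde f-f\in\mm^{2r+1}\).

Replacing \(x\) by \(x+h\), with \(h\) homogeneous of degree \(d\ge2\), changes \(\tilde f\) by \(-xh_y\) modulo \(\mm^{d+1}\). So the terms of \(\tilde f\) divisible by \(x\) can be prescribed degree by degree. Remove them up to degree \(r\). The multiplicity is the order of \(\tilde f\) on the curve \(x=\tilde g\), where \(x=O(y^2)\). It follows that now \(\tilde f\in\mm^{r+1}\), with a nonzero coefficient \(\tilde a\) of \(y^{r+1}\).

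A dilation by \(c\ne0\) multiplies \(\tilde a\) by \(c^{-r}\). For even \(r\), the index condition says that \(\tilde a\) and \(a\) have the same sign. Thus we can make \(\tilde a=a\) in all cases, and then match the other terms of degree \(r+1\). In degree \(d>r+1\), replacing \(y\) by \(y+cy^{d-r}\) changes the coefficient of \(y^d\) in \(\tilde f\) by \(-(r+1)ac\) and leaves its lower degrees unchanged. We match this coefficient first and the terms divisible by \(x\) next. After degree \(2r\) we have \(\tilde f-f\in\mm^{2r+1}\).

Apply the preliminary feedback \(\tilde g-g\). The drift now has the same \(2r\)-jet as \(Y_0\). By Lemma \ref{BTlem} and Theorem \ref{jets} with \(q=r\), a further feedback in \(\mm^{r+1}\) makes the drift analytically conjugate to \(Y_0\). This conjugacy turns \(Y\) into an unfolding of the new drift. The new plant is still of the form \eqref{BTplant}, so it is versal by Lemma \ref{BTlem}.
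\end{proof}

\begin{rem}
Since \(r<2s\), the model \eqref{model} has multiplicity \(r+1\). Theorem \ref{BT} realizes it for every such \(s\) and every \(b_s\), provided that \(aa_r>0\) when \(r\) is even. The quadratic plant of \cite{GS} with \(d_1\ne0\) and its \(\mathbb Z_2\)-equivariant cubic plant with \(d_2\ne0\) have drifts of the form \eqref{BTplant}, with \(r=1\) and \(r=2\). This remains true when arbitrary analytic terms of higher degree are added. Under the controller of Theorem \ref{BT}, the local Hopf, homoclinic, heteroclinic and multiple cycle varieties of the closed loop are exactly those of the model.
\end{rem}

\subsection{Actuator dynamics and small divisors}

Suppose that the input acts through a first order actuator:
\[
\dot x=f(x,y,w,\mu),\qquad \dot y=-x+g(x,y,w,\mu),\qquad \dot w=-w+u .
\]
Assume that at \(\mu=0\) the functions \(f\) and \(g\) have no constant or linear terms, the equilibrium is isolated, and \(f_{ww}(0)\ne0\). Both Bogdanov--Takens modes are then linearly uncontrollable. However, the fields \(\partial_w\), \(\xi:=[\partial_w,[\partial_w,X]]\) and \([X,\xi]\) are independent at the origin, so Theorem \ref{poly} applies. Choose the \(\NN_d\) to commute with the semisimple part of \(A_0\). The closed loop then has an analytic center manifold, and the dynamics on it is a polynomial parametric normal form with no remainder.

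Now consider any plant that satisfies the rank condition at the origin and whose matrix \(A_0\) is nonresonant. Then \(\NN_d=0\) for \(d\ne1\). By Theorem \ref{poly}, a feedback of arbitrarily high order makes the closed loop analytically conjugate to a {\it linear} family. This holds even when the eigenvalues are uncontrollable and of Liouville type, and even when resonant values of \(\mu\) accumulate at \(0\).

\section{Conclusion}

For an accessible analytic plant with an isolated equilibrium, feedback removes the remainder of the parametric normal form, and finitely many gains give every nearby analytic dynamics. For isolated nilpotent equilibria, the dimension of the uncontrollable locus decides exactly when finitely many gains suffice. For the Bogdanov--Takens plants \eqref{BTplant}, the truncated generalized cusp models can be implemented with no truncation error. The results are local and analytic. The exact feedback is in general a convergent series, and it depends on the full plant. The necessity of the dimension condition is proved here only for nilpotent linear parts.

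\end{document}
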